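\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{ex}[definition]{Example}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

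\begin{center}
{\Large\bf Holonomy groupoids of arbitrary Poisson manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Androulidakis and Zambon proved that the holonomy groupoid of an almost regular Poisson manifold is a Poisson groupoid. We remove the hypothesis. The holonomy groupoid of \emph{every} Poisson manifold carries a canonical multiplicative Poisson structure, defined on its bisubmersions, and this structure has constant rank exactly in the almost regular case. More generally, we classify the Poisson groupoid structures on the holonomy groupoid of any singular foliation.

When the module of vector fields tangent to the regular symplectic leaves is locally finitely generated, for instance for all real analytic Poisson manifolds, we also obtain the dual Poisson groupoid. Over each leaf of this module the holonomy groupoid is then a Lie groupoid, with a multiplicative presymplectic form inducing the Poisson structure of the leaf. A real analytic example shows that such a leaf may have no symplectic groupoid at all.
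\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Hamiltonian vector fields of a Poisson manifold $(M,\pi)$ generate a singular foliation $\cF=\sharp(\Omega^1)$. Its holonomy groupoid $H(\cF)$ \cite{AS09} is a Lie groupoid precisely when $\cF$ is a projective module \cite{De01,De13}. In that case Androulidakis and Zambon call $\pi$ \emph{almost regular}. They show that the regular symplectic leaves then extend to a regular foliation $D$ of $M$, and they prove \cite[Thm.~C, Cor.~4.5]{AZ17}:
\begin{itemize}
\item[1)] $H(\cF)$ and $H(D)$ are dual Poisson groupoids, related by an anti-Poisson morphism.
\item[2)] The Poisson structure of $H(\cF)$ is regular, and its leaves are symplectic groupoids for the leaves of $D$.
\end{itemize}
This extends work of Gualtieri and Li \cite{GL} on log symplectic manifolds. Later Garmendia and Miranda \cite{GM} characterized this Poisson structure by its images under source and target, computed it in examples, and treated $E$-symplectic manifolds.

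All these results require projectivity, which fails already for $\mathfrak{su}(2)^*$. The blow-ups of Mohsen \cite{Mo} and Louis \cite{Lo} make the foliation projective, but the Poisson tensor need not lift to them. (For Poisson manifolds of proper type it lifts as a Dirac structure \cite{CFM}.) In this paper we leave $M$ and $H(\cF)$ unchanged and determine what becomes of 1) and 2) without the hypothesis.

\paragraph{\underline{Arbitrary Poisson manifolds.}}
In general $H(\cF)$ is not a manifold, but it is covered by manifolds, namely its bisubmersions. We define a bivector field on it as a compatible family of skew-symmetric pairings on the horizontal $1$-forms of these manifolds (\S\ref{subsec:biv}). When $H(\cF)$ is a Lie groupoid this is the usual notion.

The role of $D$ is taken by the \emph{saturation} of $\cF$,
$$\cD:=\{\text{vector fields on $M$ which are tangent to all regular symplectic leaves}\}.$$
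We write $D_x\subset T_xM$ for the space of its values at $x$. Our main result collects Theorems \ref{thm:HF}, \ref{thm:dual} and \ref{thm:leaves}.

\begin{introthm}\label{thm:A}
Let $(M,\pi)$ be any Poisson manifold.
\begin{enumerate}
\item[i)] $H(\cF)$ has a unique Poisson groupoid structure $\Pi$ whose target map is Poisson. The Lie--Rinehart algebra dual to $\cF$ is $\cD$.
\item[ii)] The rank of $\Pi$ at $h\in H(\cF)$ is $2\dim D_{\bs(h)}$. It is constant if and only if $\pi$ is almost regular.
\end{enumerate}
Assume further that $\cD$ is locally finitely generated, as it is whenever $\pi$ is real analytic or almost regular.
\begin{enumerate}
\item[iii)] $H(\cD)$ is a Poisson groupoid in duality with $H(\cF)$, and the canonical morphism $H(\cF)\to H(\cD)$ is anti-Poisson.
\item[iv)] For every leaf $P$ of $\cD$, the restriction $H(\cF)|_P$ is a Lie groupoid. It carries a closed multiplicative $2$-form of constant rank $2\dim P$ which induces $\pi|_P$. This form is symplectic if and only if $\pi$ is almost regular near $P$.
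\end{enumerate}
\end{introthm}

For almost regular $\pi$ this gives back 1) and 2).

\paragraph{\underline{Arbitrary singular foliations.}}
Items i) and iii) come from an integration theorem in the spirit of Mackenzie and Xu \cite{MX00}, which needs neither a Lie algebroid nor simply connected source fibers (Theorem \ref{thm:class}).

\begin{introthm}\label{thm:B}
Let $\cE$ be any singular foliation on $M$. The target map gives a bijection between
\begin{itemize}
\item Poisson groupoid structures on $H(\cE)$, and
\item Poisson structures on $M$ which are tangent to the regular leaves of $\cE$, and whose leafwise anchor and Koszul bracket extend to the dual module $\cE^*$.
\end{itemize}
\end{introthm}

As in \cite{AZ17}, identities are checked on the dense regular part. The issue here is existence across the singular leaves. The proof in \cite{AZ17} gets it from a source simply connected Lie groupoid, which is no longer available. We use an explicit formula instead, eq.~\eqref{eq:main}.

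\paragraph{\underline{Sharpness.}}
In view of 2), one may hope that $H(\cF)|_P$ can always be reduced to a symplectic groupoid for $P$. One may also hope to drop the assumption on $\cD$, or to have a cobracket with values in $\wedge^2\cF$. In \S\ref{sec:ex} we show that none of this is possible.

\begin{introthm}\label{thm:C}
\begin{enumerate}
\item[i)] There is a real analytic Poisson manifold for which a leaf of $\cD$ is a non-integrable Poisson manifold.
\item[ii)] There is a smooth Poisson structure on $\R^3$ for which $\cD$ has no integral submanifold through the origin.
\item[iii)] There is a linear Poisson structure on $\R^3$ for which no map $\delta\colon\cF\to\wedge^2\cF$ satisfies $\delta(fX)=\sharp df\wedge X+f\delta(X)$.
\end{enumerate}
\end{introthm}

\paragraph{Conventions:} $M$ is a connected manifold of dimension $n$, and modules over $C^\infty$ are regarded as sheaves. Lie groupoids need not be Hausdorff. Source and target are $\bs$ and $\bt$. The Lie algebroid is $\ker d\bs$ along the units, and its dual is identified with the conormal bundle of the units by restriction. We set $\beta(\sharp\alpha)=\pi(\alpha,\beta)$ and $X_f=\sharp df$. The symplectic form of a leaf $L$ is $\omega_L(\sharp\alpha,\sharp\beta)=\pi(\alpha,\beta)$, so that $\iota_{\sharp\alpha}\omega_L=-\alpha|_L$.

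\section{Bivector fields on holonomy groupoids}

In this section $\cE$ is a singular foliation on $M$, i.e.\ a locally finitely generated involutive module of vector fields. We recall the construction of $H(\cE)$ and say what it means for it to be a Poisson groupoid.

\subsection{The dual of a singular foliation}

Put $E_x=\{X(x):X\in\cE\}$ and $A^{\cE}_x=\cE/I_x\cE$, where $I_x$ is the ideal of functions vanishing at $x$. The set $M_{\cE}$ where $\dim E_x$ is locally constant is a dense open union of leaves. Over it $\cE$ consists of the sections of an involutive subbundle $E$ \cite[Prop.~1.5]{AS09}.

Let $\cE^*=\mathrm{Hom}(\cE,C^\infty)$. A section of $\cE^*$ over an open set $O$ is the same as a section $\lambda$ of $E^*$ over $O\cap M_{\cE}$ such that $\lambda(X)$ extends smoothly for every local section $X$ of $\cE$. A family $\lambda_c$ of sections, with $c$ in an open subset of $\R^m$, is \emph{smooth} if every $\lambda_c(X)(x)$ is smooth in $(x,c)$.

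\begin{lemma}\label{lem:param}
Let $T$ be a section of $E^{\otimes k}$ over $M_{\cE}$, with $k=1$ or $2$. Suppose that $T(\lambda^1,\dots,\lambda^k)$ extends smoothly for all local sections $\lambda^i$ of $\cE^*$. Then, for smooth families, the extension of $T(\lambda^1_c,\dots,\lambda^k_c)$ is smooth in $(x,c)$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_r$ generate $\cE$ on $O$. The map $\lambda\mapsto(\lambda(X_i))_i$ identifies $\cE^*(O)$ with the space of those $r$-tuples of smooth functions which satisfy, at each $x\in O\cap M_{\cE}$, the linear relations among the $X_i(x)$. This is a closed subspace of $C^\infty(O)^r$, hence a Fr\'echet space.

The multilinear map $T\colon\cE^*(O)^k\to C^\infty(O)$ becomes continuous after evaluation at any point of $O\cap M_{\cE}$, and these evaluations separate $C^\infty(O)$. By the closed graph theorem $T$ is separately continuous, hence continuous. Smooth families are exactly smooth maps into these Fr\'echet spaces, and continuous multilinear maps preserve those.
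\end{proof}

\subsection{Charts}\label{subsec:charts}

A \emph{bisubmersion} is a manifold $U$ with submersions $\bt,\bs\colon U\to M$ such that
$$\bt^{-1}\cE=\bs^{-1}\cE=\Gamma(\ker d\bs)+\Gamma(\ker d\bt).$$
A \emph{morphism} is a smooth map commuting with $\bt$ and $\bs$. The composition of $U$ and $V$ is $U\circ V=U\times_{\bs,\bt}V$, and the inverse of $U$ is obtained by exchanging $\bs$ and $\bt$. A \emph{bisection} is a local section $b$ of $\bs$ such that $\bt\circ b$ is an open embedding. The points of $b$ are said to \emph{carry} $\bt\circ b$. We use the following facts from \cite[\S 2, \S 3]{AS09}.
\begin{itemize}
\item[(H1)] Every point lies on a bisection, and carried diffeomorphisms preserve $\cE$.
\item[(H2)] Points $u\in U$ and $v\in V$ carry a common germ if and only if some local morphism sends $u$ to $v$. This is an equivalence relation.
\item[(H3)] If $X_1,\dots,X_m$ induce a basis of $A^{\cE}_x$, they generate $\cE$ near $x$. A small neighbourhood $W$ of $(x,0)$ in $M\times\R^m$, with $\bs(y,c)=y$ and $\bt(y,c)=\exp(\sum c_iX_i)(y)$, is a bisubmersion, called a \emph{path holonomy bisubmersion}.
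\item[(H4)] $H(\cE)$ is the set of equivalence classes of points in compositions of path holonomy bisubmersions and their inverses. It suffices to use one arbitrarily small $W$ for each $x$. Compositions of flows of vector fields in $\cE$ are locally carried by elements of $H(\cE)$.
\end{itemize}
We call \emph{chart} a bisubmersion $U$ all of whose points define elements of $H(\cE)$. We write $q_U\colon U\to H(\cE)$ for the resulting map, and give $H(\cE)$ the quotient topology. Open subsets, compositions and inverses of charts are charts, and so are pullbacks of charts by submersions. The subset $U_\reg=\bs^{-1}(M_{\cE})=\bt^{-1}(M_{\cE})$ is open and dense in $U$.

Near a point $u$ of a given bisection we can identify $U$ with $O\times B$, where $O\subset M$ is open and $B\subset\R^m$ is a ball around $0$. We can arrange that $\bs(x,c)=x$, that the given bisection is $O\times\{0\}$, and that all the $O\times\{c\}$ are bisections. We call these \emph{product coordinates} and write
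$$\bt(x,c)=\varphi_c(x),\qquad Y_j^c=(d\varphi_c)^{-1}\,\partial_{c_j}\varphi_c .$$
The vector fields $\partial_{c_j}$ form a frame of $\ker d\bs$, and the $\partial_{c_j}-Y_j^c$ form a frame of $\ker d\bt$. So the definition of bisubmersion gives:
\begin{itemize}
\item[(H5)] Both $(Y^c_j)_j$ and $(\varphi_{c*}Y_j^c)_j$ generate $\cE$. Locally each of these systems can be expressed through fixed generators, and conversely, with coefficients depending smoothly on the point and on $c$.
\end{itemize}
In particular $\varphi_{c*}$ takes smooth families in $\cE^*$ to smooth families.

\subsection{Poisson groupoid structures}\label{subsec:biv}

A $1$-form $\xi$ on a chart $U$ is \emph{horizontal} if it annihilates every local vector field tangent to the fibers of both $\bs$ and $\bt$. On $U_\reg$ the spaces $\ker d\bs\cap\ker d\bt$ form a subbundle. Hence $\xi$ is horizontal if and only if at each point of $U_\reg$ it can be written as $\bt^*a+\bs^*\gamma$ for some covectors $a,\gamma$. Pullback by a morphism preserves this condition.

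\begin{lemma}\label{lem:hor}
In product coordinates, the horizontal forms are exactly the forms
\begin{equation}\label{eq:hor}
\xi=\alpha_c+\sum_j\lambda_c(Y_j^c)\,dc_j ,
\end{equation}
where $\alpha_c\in\Omega^1(O)$ and $\lambda_c\in\cE^*(O)$ are smooth families. At a point $(x,c)\in U_\reg$, for any extension $\tilde\lambda\in T_x^*M$ of $\lambda_c(x)$, we have
\begin{equation}\label{eq:hor2}
\xi=\bt^*(\varphi_{c*}\tilde\lambda)+\bs^*(\alpha_c-\tilde\lambda).
\end{equation}
\end{lemma}
\begin{proof}
By (H5) the form \eqref{eq:hor} is smooth. Evaluating on $T_xO$ and on the $\partial_{c_j}$ gives \eqref{eq:hor2}, so it is horizontal.

Conversely, let $\xi=\bt^*a+\bs^*\gamma$ at the points of $U_\reg$, and put $\lambda_c=(\varphi_c^*a)|_E$. Then $\lambda_c(Y_j^c)=\xi(\partial_{c_j})$. By (H5) this determines $\lambda_c$ and shows that it is a smooth family in $\cE^*$. Take for $\alpha_c$ the restriction of $\xi$ to $O\times\{c\}$.
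\end{proof}

\begin{definition}\label{def:biv}
A \emph{bivector field} $\Pi$ on $H(\cE)$ assigns to each chart $U$ a skew-symmetric $C^\infty(U)$-bilinear pairing $\Pi_U$ on horizontal $1$-forms, with values in $C^\infty(U)$, such that
$$\Pi_V(\tau^*\xi,\tau^*\eta)=\tau^*\big(\Pi_U(\xi,\eta)\big)$$
for every morphism $\tau\colon V\to U$. Its \emph{rank} at $q_U(u)$ is the rank of the bilinear form $(\xi,\eta)\mapsto\Pi_U(\xi,\eta)(u)$ on germs at $u$ of horizontal forms.
\end{definition}

The rank does not depend on the chart, because equivalent points are related by local morphisms in both directions.

A function $f$ on an open subset of $H(\cE)$ is \emph{smooth} if all the $f\circ q_U$ are. Then $d(f\circ q_U)$ is horizontal, since the flow of a vector field tangent to both kinds of fibers consists of morphisms. So a bivector field defines a bracket of smooth functions by $\{f,g\}\circ q_U=\Pi_U\big(d(f\circ q_U),d(g\circ q_U)\big)$.

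The composition of two charts $U$ and $V$ has three maps to $M$, namely $p_1=\bt_U$, $p_2=\bs_U=\bt_V$ and $p_3=\bs_V$. Each pair $(p_i,p_j)$ with $i<j$ makes it a chart, whose pairing we denote by $\Pi_{ij}$.

\begin{definition}\label{def:Pg}
A bivector field $\Pi$ on $H(\cE)$ is a \emph{Poisson groupoid structure} if:
\begin{enumerate}
\item[i)] its bracket satisfies the Jacobi identity;
\item[ii)] the graph of the multiplication is coisotropic. That is, on every composition of two charts,
$$\Pi_{13}(\xi+\xi',\eta+\eta')=\Pi_{12}(\xi,\eta)+\Pi_{23}(\xi',\eta')$$
whenever each argument is horizontal for the pairing in which it appears.
\end{enumerate}
We write $\bt_*\Pi=\pi$, and call $\bt$ a Poisson map, if $\Pi_U(\bt^*\alpha,\bt^*\beta)=\bt^*(\pi(\alpha,\beta))$ for all charts $U$ and $1$-forms $\alpha,\beta$.
\end{definition}

\begin{lemma}\label{lem:usual}
\begin{enumerate}
\item[i)] If $\cE$ is projective, Definitions \ref{def:biv} and \ref{def:Pg} give the usual notions on the Lie groupoid $H(\cE)$.
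\item[ii)] In general, a bivector field is determined by its restriction to the Lie groupoid $H(\cE)|_{M_{\cE}}$. It is a Poisson groupoid structure if and only if this restriction is.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Here each $q_U$ is a submersion, and Hausdorff open subsets of $H(\cE)$ are charts \cite[\S 3]{AS09}. Over $M_{\cE}$ the map $(\bt,\bs)$ is an immersion of $H(\cE)$, so $\ker dq_U=\ker d\bs\cap\ker d\bt$ on $U_\reg$. By continuity the horizontal forms are the sections of $q_U^*T^*H(\cE)$. Since $q_U$ is locally a morphism, the $\Pi_U$ are the pullbacks of one bivector field on $H(\cE)$. The triples $(\xi,\xi',-\xi-\xi')$ of Definition \ref{def:Pg} ii) run through the conormal bundle of the graph of the multiplication.

ii) All the conditions are equalities between smooth functions on charts, and $U_\reg$ is dense in $U$.
\end{proof}

\section{Poisson structures on the holonomy groupoid of a singular foliation}

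We prove Theorem \ref{thm:B}, and show that the resulting Poisson groupoids behave well under inclusions of foliations.

\subsection{Compatible Poisson structures}

Let $\pi$ be a Poisson structure which, over $M_{\cE}$, is a section of $\wedge^2E$. Then so is $\cL_X\pi$ for $X\in\cE$. Over $M_{\cE}$ the bundle $E^*$ is a Lie algebroid, with anchor $\sharp$ and with the Koszul bracket
\begin{equation}\label{eq:Koszul}
[\lambda,\mu](X)=(\sharp\lambda)(\mu(X))-(\sharp\mu)(\lambda(X))+(\cL_X\pi)(\lambda,\mu).
\end{equation}
We will also need the Leibniz rule
\begin{equation}\label{eq:Leib}
(\cL_{fX}\pi)(\lambda,\mu)=f\,(\cL_X\pi)(\lambda,\mu)+\lambda(X)\,(\sharp\mu)(f)-\mu(X)\,(\sharp\lambda)(f).
\end{equation}

\begin{definition}\label{def:comp}
A Poisson structure $\pi$ on $M$ is \emph{compatible} with $\cE$ if, for all local sections $X$ of $\cE$ and $\lambda,\mu$ of $\cE^*$:
\begin{enumerate}
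\item[a)] $\pi_x\in\wedge^2E_x$ at every $x\in M_{\cE}$;
\item[b)] the vector field $\sharp\lambda$ extends smoothly;
\item[c)] the function $(\cL_X\pi)(\lambda,\mu)$ extends smoothly.
\end{enumerate}
\end{definition}

By \eqref{eq:Koszul}, conditions b) and c) say precisely that the anchor and bracket of $E^*$ extend to $\cE^*$, making it a Lie--Rinehart algebra.

\begin{ex}\label{ex:comp}
Suppose that $\sharp\Omega^1\subset\cE$, and that for $X\in\cE$ the bivector field $\cL_X\pi$ is locally a sum of wedge products of elements of $\cE$. Then $\pi$ is compatible with $\cE$; for b) use $\alpha(\sharp\lambda)=-\lambda(\sharp\alpha)$.

This applies to $E$-symplectic manifolds. It also applies to the foliation $\cE=\rho(\Gamma(A))$ of any Lie bialgebroid $(A,A^*)$, whether $A$ is integrable or not. Indeed the Poisson structure induced on $M$ satisfies $\sharp=\pm\rho\circ\rho_*^*$ and $\cL_{\rho(a)}\pi=\pm(\wedge^2\rho)(d_*a)$ \cite[\S 3]{MX94}.
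\end{ex}

\begin{ex}
Condition c) does not follow from a) and b). On $\R^2$ take $\pi=x^2\partial_x\wedge\partial_y$ and $\cE=\langle x\partial_x,x^2\partial_y\rangle$. The module $\cE^*$ is generated by $\lambda=dx/x$ and $\mu=dy/x^2$. The vector fields $\sharp\lambda$ and $\sharp\mu$ are smooth, but $(\cL_{x\partial_x}\pi)(\lambda,\mu)=1/x$.
\end{ex}

\subsection{The classification}

\begin{thm}\label{thm:class}
For every singular foliation $\cE$, the map $\Pi\mapsto\bt_*\Pi$ is a bijection from the Poisson groupoid structures on $H(\cE)$ to the Poisson structures compatible with $\cE$. Over $M_{\cE}$ the Lie bialgebroid of $\Pi$ is $(E,E^*)$, with the bracket \eqref{eq:Koszul}. In product coordinates, for horizontal forms $\xi$ and $\eta$ given by the families $(\alpha_c,\lambda_c)$ and $(\beta_c,\mu_c)$,
\begin{equation}\label{eq:main}
\Pi_U(\xi,\eta)=-\pi(\alpha_c,\beta_c)-\alpha_c(\sharp\mu_c)+\beta_c(\sharp\lambda_c)+(\varphi_c^*\pi-\pi)(\lambda_c,\mu_c).
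\end{equation}
\end{thm}

\begin{remark}
Thus the Lie algebroid dual to $E$ extends to $\cE^*$. We express this by saying that $(H(\cE),\Pi)$ \emph{integrates} the pair $(\cE,\cE^*)$.
\end{remark}

\begin{proof}
Let $\pi$ be a Poisson structure satisfying a). On $H(\cE)|_{M_{\cE}}$ consider $\overrightarrow{\pi}-\overleftarrow{\pi}$, the difference of the right and left invariant extensions of $\pi\in\Gamma(\wedge^2E)$. It is a Poisson groupoid structure with Lie bialgebroid $(E,E^*)$ \cite[Thm.~3.1]{LX}. On $U_\reg$ it reads
\begin{equation}\label{eq:reg}
\Pi_U(\bt^*a+\bs^*\gamma,\ \bt^*a'+\bs^*\gamma')=\pi(a,a')-\pi(\gamma,\gamma').
\end{equation}
Substituting \eqref{eq:hor2} gives $(\varphi_c^*\pi)(\lambda_c,\mu_c)-\pi(\alpha_c-\tilde\lambda,\beta_c-\tilde\mu)$, which is \eqref{eq:main}.

Conversely, let $\Pi$ be a Poisson groupoid structure on $H(\cE)$. By \cite[Thm.~4.2.3]{We88} there is a unique Poisson structure $\pi$ on $M_{\cE}$ such that $(\bt,\bs)$ is a Poisson map from $H(\cE)|_{M_{\cE}}$ to $(M_{\cE},\pi)\times(M_{\cE},-\pi)$. In other words \eqref{eq:reg} holds.

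At a unit $1_x$, the image of $d(\bt,\bs)$ is $\{(w,v):w-v\in E_x\}$. It contains $(\sharp a,0)$ for every $a\in T_x^*M$, so a) holds. Moreover $\pi(\alpha,\beta)$ is the restriction of $\Pi_W(\bt^*\alpha,\bt^*\beta)$ to the bisection $c=0$ of a path holonomy bisubmersion $W$. So $\pi$ extends smoothly to a Poisson structure on $M$, and $\bt_*\Pi=\pi$.

By Lemma \ref{lem:usual} it remains to prove the following.

\medskip\noindent{\bf Claim:} \emph{Let $\pi$ satisfy a). The functions \eqref{eq:reg} extend smoothly from $U_\reg$ to $U$, for all charts and all horizontal forms, if and only if b) and c) hold.}
\medskip

``$\Rightarrow$'' Use a path holonomy bisubmersion, built from generators $X_j$, and families independent of $c$. The families $(0,\lambda)$ and $(\beta,0)$ show that $\beta(\sharp\lambda)$ extends smoothly, which is b). The families $(0,\lambda)$ and $(0,\mu)$ show that $(\varphi_c^*\pi-\pi)(\lambda,\mu)$ extends to a smooth function of $(x,c)$. Its derivative in $c_j$ at $c=0$ is $(\cL_{X_j}\pi)(\lambda,\mu)$. Together with \eqref{eq:Leib} this gives c).

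``$\Leftarrow$'' The first three terms of \eqref{eq:main} extend smoothly, by b) and Lemma \ref{lem:param}. For the last one, let $X_{c,\tau}=(\partial_\tau\varphi_{\tau c})\circ\varphi_{\tau c}^{-1}$. On $U_\reg$ we have
\begin{equation}\label{eq:int}
(\varphi_c^*\pi-\varphi_0^*\pi)(\lambda_c,\mu_c)=\int_0^1(\cL_{X_{c,\tau}}\pi)\big((\varphi_{\tau c})_*\lambda_c,\,(\varphi_{\tau c})_*\mu_c\big)\circ\varphi_{\tau c}\;d\tau .
\end{equation}
By (H5), $X_{c,\tau}$ is locally a combination of fixed generators with smooth coefficients, and the two arguments are smooth families in $\cE^*$. By \eqref{eq:Leib}, b), c) and Lemma \ref{lem:param}, the integrand extends to a smooth function of $(x,c,\tau)$. Hence the left hand side of \eqref{eq:int} extends smoothly to $O\times B$.

Call a local automorphism $\varphi$ of $\cE$ \emph{tame} if $(\varphi^*\pi-\pi)(\lambda,\mu)$ extends smoothly for all local sections $\lambda,\mu$ of $\cE^*$. Applying \eqref{eq:int} to a path holonomy bisubmersion, where $\varphi_0=\mathrm{id}$, we see that its diffeomorphisms $\varphi_c$ are tame. Tameness is preserved by compositions and inverses, because
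$$(\varphi\psi)^*\pi-\pi=\psi^*(\varphi^*\pi-\pi)+(\psi^*\pi-\pi)$$
and automorphisms of $\cE$ preserve $\cE^*$.

By (H2) and (H4), every point of a chart therefore carries a tame diffeomorphism. Choose product coordinates in which this is $\varphi_0$. Then $(\varphi_0^*\pi-\pi)(\lambda_c,\mu_c)$ extends smoothly by Lemma \ref{lem:param}. Adding \eqref{eq:int} gives the last term of \eqref{eq:main}.
\end{proof}

\subsection{Morphisms}

An inclusion of singular foliations induces a morphism of holonomy groupoids \cite{Za}. We include the short argument, since we need its lifts to charts.

\begin{prop}\label{prop:morph}
Let $\cE\subset\cE'$ be singular foliations. There is a canonical groupoid morphism $\Phi\colon H(\cE)\to H(\cE')$, which lifts locally to smooth maps $\psi\colon U\to U'$ between charts, commuting with $\bs$ and $\bt$.

If $\pi$ is compatible with both foliations, then $\Phi$ is Poisson for the structures $\Pi,\Pi'$ of Theorem \ref{thm:class}. That is, $\psi^*$ preserves horizontal forms and $\Pi_U(\psi^*\xi,\psi^*\eta)=\psi^*\big(\Pi'_{U'}(\xi,\eta)\big)$.
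\end{prop}
\begin{proof}
Take product coordinates near $u\in U$ in which $\varphi_0$ is a composition of flows of $\cE$. By (H4), $\varphi_0$ is carried by a bisection $b'$ of a chart $U'$ of $\cE'$. The vector fields $X_{c,\tau}$ of \eqref{eq:int} lie in $\cE'$ and vanish for $c=0$. Lift them along $\bt$ to a smooth family of sections of $\ker d\bs$ on $U'$, again vanishing for $c=0$. For small $c$, let $\psi(x,c)$ be the image of $b'(x)$ under the flow of these lifts from $\tau=0$ to $\tau=1$.

Then $\psi$ commutes with $\bs$ and $\bt$, so $\psi(u)$ carries every germ carried by $u$. By (H2) this property determines the class $\Phi(q_U(u))$ of $\psi(u)$, and shows that $\Phi$ respects products.

Over $M_{\cE}\cap M_{\cE'}$, the last statement is immediate from \eqref{eq:reg}. It holds everywhere by continuity.
\end{proof}

\section{The holonomy groupoid of a Poisson manifold}

From now on $(M,\pi)$ is any Poisson manifold and $\cF=\sharp(\Omega^1)$. In this section we prove Theorem \ref{thm:A}.

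\subsection{The saturation}

Let $\cD$ be the sheaf of vector fields which over $M_{\cF}$ are tangent to the symplectic leaves. It is involutive and contains $\cF$. Let $\cN$ be the sheaf of $1$-forms $\alpha$ with $\sharp\alpha\equiv0$, and let $\h_x=\{\alpha(x):\alpha\in\cN\}$ be the germinal isotropy of \cite{AZ17}. Then $A^{\cF}_x=T_x^*M/\h_x$, and $\cF$ is projective near $x$ if and only if $\dim\h_y$ is constant near $x$ \cite[\S 1]{AZ17}.

Checking on $M_{\cF}$, we see that each of $\cN$ and $\cD$ is the annihilator of the other. In particular
$$\h_x\subset D_x^\circ\subset\ker\sharp_x .$$

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[i)] The map $\lambda\mapsto\sharp\lambda$ is an isomorphism $\cF^*\cong\cD$.
\item[ii)] The following are equivalent: $\cF$ is projective near $x$; $\dim D_y$ is constant near $x$; $\h_x=D_x^\circ$. In this case $\cD$ is, near $x$, the sheaf of sections of a subbundle.
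\item[iii)] If $(M,\pi)$ is real analytic, then $\cD$ is locally finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Over $M_{\cF}$, the map $\sharp$ identifies leafwise $1$-forms with leafwise vector fields. The identity $\lambda(\sharp\alpha)=-\alpha(\sharp\lambda)$ shows that $\lambda\in\cF^*$ if and only if $\sharp\lambda$ extends smoothly.

ii) Both $\dim\h_y$ and $\dim D_y$ are lower semicontinuous, and their sum is at most $n$. If the sum equals $n$ at $x$, both are therefore constant near $x$. If $\h$ is a subbundle near $x$, the sections of $\h^\circ$ lie in $\cD$. If $D$ is a subbundle near $x$, the sections of $D^\circ$ lie in $\cN$. In both cases $\h_x=D_x^\circ$.

iii) Consider a matrix of analytic functions. Its analytic relations are locally finitely generated, by Oka's coherence theorem. They generate all its smooth relations, because germs of smooth functions are flat over germs of analytic functions \cite[Ch.~VI]{Ma}. Applied to $\sharp$, this shows that $\cN$ is locally generated by analytic forms $\alpha_1,\dots,\alpha_k$. Now apply it to $(\alpha_1,\dots,\alpha_k)$, whose kernel is $\cD$.
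\end{proof}

\subsection{\texorpdfstring{$H(\cF)$ and $H(\cD)$}{H(F) and H(D)} as Poisson groupoids}

\begin{thm}\label{thm:HF}
The groupoid $H(\cF)$ has a unique Poisson groupoid structure $\Pi$ with $\bt_*\Pi=\pi$, and it integrates $(\cF,\cD)$. The rank of $\Pi$ at $h$ is $2\dim D_{\bs(h)}$. It is constant if and only if $\pi$ is almost regular.
\end{thm}
\begin{proof}
Condition a) of Definition \ref{def:comp} is clear, and b) is Lemma \ref{lem:D} i). Condition c) follows from $\cL_{X_f}\pi=0$ and \eqref{eq:Leib}. So Theorem \ref{thm:class} applies. The isomorphism $\cF^*\cong\cD$ is the anchor, so it preserves brackets.

To compute the rank, build the path holonomy bisubmersions from Hamiltonian vector fields. By (H4), every $h\in H(\cF)$ lies in a chart with product coordinates in which \emph{all} the $\varphi_c$ are Poisson maps. There the last term of \eqref{eq:main} vanishes. At a point with source $x$, the pairing is thus pulled back from the form
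$$\big((\alpha,Z),(\beta,Z')\big)\mapsto-\pi(\alpha,\beta)-\alpha(Z')+\beta(Z)\qquad\text{on }T_x^*M\oplus D_x$$
by the map $\xi\mapsto(\alpha_c(x),(\sharp\lambda_c)(x))$. This map is surjective, by Lemmas \ref{lem:hor} and \ref{lem:D} i).

The kernel of the form is given by $Z=\sharp\alpha$ and $\alpha\in D_x^\circ$, so it is $D_x^\circ\oplus0$. Hence the rank is $(n+\dim D_x)-(n-\dim D_x)=2\dim D_x$. The last statement is Lemma \ref{lem:D} ii).
\end{proof}

\begin{ex}
For $\mathfrak{su}(2)^*$ one has $\cD=\cF$. So $\Pi$ has rank $4$ over the complement of the origin, and rank $0$ along the isotropy group of the origin.
\end{ex}

Since $\cN$ annihilates $\cD$, there is a well defined pairing
\begin{equation}\label{eq:pair}
\cF\times\cD\to C^\infty,\qquad\langle\sharp\alpha,Z\rangle=-\alpha(Z).
\end{equation}
The next statement makes precise the duality in Theorem \ref{thm:A} iii).

\begin{thm}\label{thm:dual}
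Assume that $\cD$ is locally finitely generated. Then $H(\cD)$ has a unique Poisson groupoid structure whose target map is Poisson onto $(M,-\pi)$. For this structure and the one of Theorem \ref{thm:HF}:
\begin{enumerate}
\item[i)] The pairing \eqref{eq:pair} induces an isomorphism $\cD\cong\cF^*$ and an embedding $\cF\hookrightarrow\cD^*$ of Lie--Rinehart algebras. The latter is bijective wherever $\cF$ is projective.
\item[ii)] The canonical morphism $H(\cF)\to H(\cD)$ is anti-Poisson.
\end{enumerate}
\end{thm}
\begin{proof}
We check that $\pi$, and hence $-\pi$, is compatible with $\cD$. Condition a) holds because $\cF\subset\cD$. Let $\lambda,\mu\in\cD^*$. The function $\alpha(\sharp\lambda)=-\lambda(\sharp\alpha)$ is smooth for every $\alpha$, which gives b). Being tangent to the regular leaves, $\sharp\lambda$ lies in $\cD$, so $\pi(\lambda,\mu)=\mu(\sharp\lambda)$ is smooth. For $X\in\cD$ the Lie derivative $\cL_X$ preserves $\cD^*$, so
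$$(\cL_X\pi)(\lambda,\mu)=X(\pi(\lambda,\mu))-\pi(\cL_X\lambda,\mu)-\pi(\lambda,\cL_X\mu)$$
is smooth as well. This is c), and Theorem \ref{thm:class} applies.

i) The first map is the inverse of the one in Lemma \ref{lem:D} i). The second one is $\sharp\alpha\mapsto-\alpha|_{\cD}$. Its composition with the anchor $-\sharp$ of $\cD^*$ is the inclusion of $\cF$ in the vector fields. As this anchor is injective over $M_{\cF}$, the map is injective and preserves brackets. Where $\cF$ is projective, $\cF\cong\Gamma(T^*M/D^\circ)=\cD^*$ by Lemma \ref{lem:D} ii).

ii) Apply Proposition \ref{prop:morph} to $\pi$, and change the sign on $H(\cD)$.
\end{proof}

\subsection{The presymplectic leaves of \texorpdfstring{$H(\cF)$}{H(F)}}

Assume that $\cD$ is locally finitely generated, and let $P$ be one of its leaves. It is a union of symplectic leaves, hence a Poisson submanifold. The flows of $\cD$ preserve $\cD$, and so they preserve its annihilator $\cN$. Therefore
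$$m:=\dim A^{\cF}_x=n-\dim\h_x\quad\text{is constant along }P.$$
For a chart $U$ of $\cF$ we write $U_P=\bs^{-1}(P)=\bt^{-1}(P)$. Since $P$ is a weakly embedded submanifold, so is $U_P$, and morphisms restrict to smooth maps between these submanifolds.

The next lemma adapts the argument by which Debord \cite{De13} treats a single leaf of $\cF$. The corresponding statement for the strata of constant $\dim A_x^{\cF}$ is mentioned in the introduction of \cite{AS19}.

\begin{lemma}\label{lem:Lie}
$H(\cF)|_P$ is a Lie groupoid of dimension $\dim P+m$, and all the maps $q_U\colon U_P\to H(\cF)|_P$ are submersions.
\end{lemma}
\begin{proof}
Fix $x\in P$. Let $W$ be the path holonomy bisubmersion of compactly supported vector fields $X_1,\dots,X_m$ inducing a basis of $A^{\cF}_x$. They generate $\cF$ on a neighbourhood $O$ of $x$, so they induce a basis of $A_y^{\cF}$ at every $y\in O\cap P$. Hence
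\begin{equation}\label{eq:min}
\textstyle\sum f_iX_i=0\ \text{ near }y\in O\cap P\quad\Longrightarrow\quad f_1(y)=\dots=f_m(y)=0.
\end{equation}

\noindent{\bf Claim:} \emph{If $W$ is small enough, then $q_W$ is injective on $W_P$.}
\medskip

The period bounding lemma (see \cite{De13}) says that the periods of the non-constant closed orbits of a compactly supported vector field are bounded away from zero. Apply it to $(\sum c_iX_i,0)$ on $M\times S^{m-1}$. After shrinking $W$, the equality $\varphi_c(y)=y$ then implies $\sum c_iX_i(y)=0$. If $(y,c)\in W_P$ represents a unit, it lies on a bisection $z\mapsto(z,c(z))$ carrying the identity. So $\sum c_i(z)X_i(z)=0$ near $y$, and $c=0$ by \eqref{eq:min}.

The chart $W\circ W^{-1}$ consists of triples $(y,c,c')$, with target $\varphi_c(y)$ and source $\varphi_{c'}(y)$. Such a triple represents $q_W(y,c)\,q_W(y,c')^{-1}$. By (H2) there is a local morphism to $W$,
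$$(y,c,c')\mapsto\big(\varphi_{c'}(y),\gamma(y,c,c')\big),\qquad\gamma(x,0,0)=0 .$$
Differentiate $\varphi_c(y)=\varphi_{\gamma(y,c,0)}(y)$ in $c_i$ at $c=0$. By (H5) this gives $X_i=\sum_{j,k}(\partial_{c_i}\gamma_j)\,a_{jk}X_k$ near $x$, for some smooth functions $a_{jk}$. By \eqref{eq:min} the matrix $\partial_c\gamma(x,0,0)$ is invertible, so near $(x,0,0)$ the map $\gamma$ is injective in $c$.

Now let $y\in P$ and $q_W(y,c)=q_W(y,c')$. The triples $(y,c,c')$ and $(y,c',c')$ both represent units, so $\gamma(y,c,c')=0=\gamma(y,c',c')$. Hence $c=c'$, which proves the claim.

\medskip
Let $h\in H(\cF)$ have source $x$. It carries a composition $\varphi$ of Hamiltonian flows. For small $W$, the triple $W^\varphi=(W,\varphi\circ\bt,\bs)$ is a chart in which $(x,0)$ represents $h$. Its map to $H(\cF)$ is $q_W$ followed by left translation by a bisection, so it is injective on $W_P$. We use these maps to parametrize $H(\cF)|_P$.

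If $q_U(u)=h$, then (H2) gives a local morphism $U\to W^\varphi$ sending $u$ to $(x,0)$, and one in the opposite direction. The first shows that the transition maps and the maps $q_U|_{U_P}$ are smooth. The second gives a local section of $q_U|_{U_P}$ through $u$, so this map is a submersion. Multiplication and inversion are induced by composition and inversion of charts, so they are smooth.
\end{proof}

\begin{thm}\label{thm:leaves}
The Lie groupoid $H(\cF)|_P$ carries a closed multiplicative $2$-form $\Omega_P$ such that:
\begin{enumerate}
\item[i)] Over each symplectic leaf $L\subset P$ it restricts to $\bt^*\omega_L-\bs^*\omega_L$.
\item[ii)] It has constant rank $2\dim P$. Its kernel lies in $\ker d\bs\cap\ker d\bt$, and at $1_x$ it is $D_x^\circ/\h_x$.
\item[iii)] It induces $\pi|_P$. That is, for each $h$ and each $a\in T^*_{\bt(h)}P$ there is a vector $Y$ at $h$ with $\iota_Y\Omega_P=-\bt^*a$, and every such $Y$ satisfies $d\bt(Y)=\sharp a$.
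\end{enumerate}
The form $\Omega_P$ is symplectic if and only if $\pi$ is almost regular near $P$.
\end{thm}

\begin{remark}
In the terminology of \cite{BCWZ}, $H(\cF)|_P$ is an over-symplectic groupoid. By Theorem \ref{thm:HF}, the rank of $\Omega_P$ equals the rank of $\Pi$ along it.
\end{remark}

\begin{proof}
Call a closed $2$-form on a chart \emph{admissible} if, for every symplectic leaf $L$, it restricts to $\bt^*\omega_L-\bs^*\omega_L$ on $\bs^{-1}(L)$. Morphisms pull admissible forms back to admissible forms.

Two admissible forms on $U$ have the same restriction to $U_P$. Indeed, the tangent spaces of $U_P$ are spanned by local vector fields on $U$ which are $\bs$-related to elements of $\cD$. On $U_\reg$ these vector fields are tangent to the submanifolds $\bs^{-1}(L)$. So the two forms agree on any pair of them over $U_\reg$, and therefore everywhere.

For existence we use Weinstein's formula for local symplectic realizations \cite{We83}. Take $X_j=X_{f_j}$ in the proof of Lemma \ref{lem:Lie}. On $W$ put $\Psi_\tau(y,c)=\varphi_{\tau c}(y)$ and
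$$\Omega=\sum_j d\Big(\int_0^1f_j\circ\Psi_\tau\,d\tau\Big)\wedge dc_j .$$
On $\bs^{-1}(L)$, Cartan's formula gives
$$\frac{d}{d\tau}\Psi_\tau^*\omega_L=-d\Big(\sum_jc_j\,d(f_j\circ\Psi_\tau)\Big)=\sum_jd(f_j\circ\Psi_\tau)\wedge dc_j .$$
Integrating in $\tau$ shows that $\Omega$ is admissible on $W$. It is also admissible on each $W^\varphi$, because $\varphi$ preserves the forms $\omega_L$.

The restrictions of these forms therefore glue to a closed form $\Omega_P$ on $H(\cF)|_P$, which satisfies i). Its pullback to any $U_P$ is the restriction of any admissible form on $U$. On a composition $U\circ V$, the sum of the pullbacks of admissible forms on $U$ and on $V$ is admissible. Hence $\Omega_P$ is multiplicative.

We compute at $h$ in the chart $W^\varphi$. At $c=0$,
$$\Omega=\sum_jdf_j\wedge dc_j+\frac12\sum_{i,j}\{f_i,f_j\}\,dc_i\wedge dc_j .$$
Identify $\R^m$ with $A_x^{\cF}=T_x^*M/\h_x$ by means of the $df_j(x)$. On the tangent space $D_x\oplus A_x^{\cF}$ of $W_P$ we get
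\begin{gather*}
\Omega_P\big((v,\alpha),(v',\alpha')\big)=\alpha'(v)-\alpha(v')+\pi(\alpha,\alpha'),\\
d\bs(v,\alpha)=v,\qquad d\bt(v,\alpha)=\varphi_*(v+\sharp\alpha).
\end{gather*}
If $(v,\alpha)$ lies in the kernel, then $\alpha\in D_x^\circ$. Hence $\sharp\alpha=0$, and then $v=0$. So the kernel is $0\oplus D_x^\circ/\h_x$, of dimension $m-\dim P$. This proves ii).

The vector $Y=(0,\alpha)$ satisfies $\iota_Y\Omega_P=-\bt^*(\varphi_*\alpha)$ and $d\bt(Y)=\sharp(\varphi_*\alpha)$. Together with ii) this proves iii). The last statement follows from ii) and Lemma \ref{lem:D} ii).
\end{proof}

\section{Examples: the results are sharp}\label{sec:ex}

In this section we prove the three parts of Theorem \ref{thm:C}.

\subsection{A non-integrable leaf}

Over-symplectic groupoids with non-integrable base are known, see for instance \cite{FM}. We show that they occur among the groupoids of Theorem \ref{thm:leaves}. We first construct a Poisson manifold $S$ with a Hamiltonian action of $\T^2$, whose moment map has irrational slope along a leaf of the saturation. Then we couple $S$ to two Hopf fibrations.

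Fix an irrational number $\kappa>0$. Let $\pi_0$ be the standard Poisson structure on $\C^4$, and put
$$v_1=\frac{|z_1|^2}{2},\qquad v_2=\frac{|z_2|^2}{2\kappa},\qquad v_3=-\frac{|z_3|^2}{2},\qquad v_4=-\frac{|z_4|^2}{2\kappa}.$$
Let $V_i$ be the Hamiltonian vector field of $v_i$ for $\pi_0$. On $\C^4\times\R^3\times\R$, with coordinates $(z,y,c)$, consider the linear Poisson structure
$$c\,\pi_0+\sum_{i=1}^3\partial_{y_i}\wedge(V_i-V_4).$$
Set $y_4=0$, $y_{ij}=y_i-y_j$ and $v_{ij}=v_i-v_j$. The Hamiltonian vector fields of $y_{ij}$ and $v_{ij}$ are $V_i-V_j$ and $c(V_i-V_j)$. So $c$ and the functions
$$C_{ij}=c\,y_{ij}-v_{ij}$$
are Casimirs. Where $c\neq0$ the rank is $8$, and the symplectic leaves are the components of their common level sets.

Let $S$ be the real analytic Poisson hypersurface defined near the origin by
$$c=C_{13}C_{14}C_{23}C_{24}.$$
By the implicit function theorem, we may use $(z,y)$ as coordinates on $S$, with $|z|,|y|<\epsilon$. Expanding the product, the equation becomes $c=\Delta+cg$, where $g$ is a polynomial vanishing at the origin and
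$$\Delta=v_{13}v_{14}v_{23}v_{24}.$$
For small $\epsilon$ we thus have $c=w\Delta$ on $S$, with $w=1/(1-g)$ nowhere zero. In particular $c\ne0$ on a dense subset of $S$. So the saturation $\cD_S$ consists of the vector fields on $S$ which annihilate $c$ and all the $C_{ij}$.

\begin{lemma}\label{lem:slope}
At the points of $S$ with $z=0$, the values of $\cD_S$ form the line spanned by $\partial_{y_1}+\partial_{y_2}$.
\end{lemma}
\begin{proof}
Let $Z\in\cD_S$, so that $c\,Z(y_{ij})=Z(v_{ij})$. On $\{z_1=z_2=0\}$ we have $dv_{12}=0$, while $c=w\,v_3^2v_4^2$ is nonzero on a dense subset. Hence $Z(y_{12})=0$ there. In the same way $Z(y_{34})=0$ on $\{z_3=z_4=0\}$. Moreover $Z(v_{ij})=O(|z|^8)$. The vanishing of the part of $Z(v_{ij})$ which is linear in $z$ shows that the $z$-components of $Z$ vanish at $z=0$. So at these points $Z$ is a multiple of $\partial_{y_1}+\partial_{y_2}$.

For the converse put $\rho=-v_3v_4(v_1+v_2-v_3)(v_1+v_2-v_4)$. The polynomial $\Delta+\rho$ in the $v_i$ vanishes for $v_1=0$ and for $v_2=0$. Let $R_i$ be half the Euler vector field of the $z_i$-plane, so that $R_i(v_i)=v_i$. Then
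$$Z=\partial_{y_1}+\partial_{y_2}+w\Big(\frac{\Delta+\rho}{v_1}R_1+\frac{\Delta+\rho}{v_2}R_2+\frac{\rho}{v_3}R_3+\frac{\rho}{v_4}R_4\Big)$$
is a smooth vector field along $S$ in $\C^4\times\R^3\times\R$, with $Z(c)=0$. With $b=(1,1,0,0)$ we have $Z(y_i)=b_i$ and $Z(v_i)=w(\Delta b_i+\rho)$. Hence $Z(C_{ij})=(c-w\Delta)(b_i-b_j)=0$. So $Z$ is tangent to $S$ and lies in $\cD_S$. At $z=0$ it equals $\partial_{y_1}+\partial_{y_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} i)]
The functions $J_1=y_{13}$ and $J_2=\kappa\,y_{24}$ generate the $2\pi$-periodic rotations of $(z_1,z_3)$ and of $(z_2,z_4)$. They form a moment map for an action of $\T^2$ on $S$. Take $\epsilon$ so small that $J_1,J_2>-1$.

Let $M$ be the reduction at zero of $S\times\C^2\times\C^2$ by the action of $\T^2$ with moment map
$$\big(1+J_1-\tfrac12|\zeta_1|^2,\ \ 1+J_2-\tfrac12|\zeta_2|^2\big),\qquad\zeta_1,\zeta_2\in\C^2 .$$
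This action is free on the zero level, so $M\cong(S\times S^3\times S^3)/\T^2$ is a real analytic Poisson manifold. It is a bundle over $S^2\times S^2$ with fiber $S$. Its symplectic leaves are the subbundles whose fibers are the symplectic leaves of $S$. In a local trivialization $O\times S$, the saturation of $M$ therefore takes at $(o,p)$ the values $T_oO\oplus(D_S)_p$.

By Lemma \ref{lem:slope}, the subbundle with fiber $\{z=0,\ y=(\tau,\tau,0)\}$ is a leaf $P\cong S^2\times S^2\times I$ of the saturation, where $\tau$ ranges over an open interval $I$. The Poisson structure of $S$ vanishes at $z=0$, and on $P$ we have $(J_1,J_2)=(\tau,\kappa\tau)$. So the symplectic leaves of $P$ are the products $S^2\times S^2\times\{\tau\}$, and the two spheres have areas $2\pi(1+\tau)$ and $2\pi(1+\kappa\tau)$.

The monodromy groups of a regular Poisson manifold consist of the transverse variations of the symplectic areas of spheres, and they are discrete if the manifold is integrable \cite{CF}. Here they equal $2\pi(\Z+\kappa\Z)\,d\tau$, which is dense in $\R\,d\tau$. Hence $P$ is not integrable.
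\end{proof}

\subsection{A saturation without leaves}

\begin{proof}[Proof of Theorem \ref{thm:C} ii)]
Let $a$ be a smooth function on $\R$ which vanishes exactly on $(-\infty,0]$. On $\R^3$ take
$$\pi=a(x)\,\partial_x\wedge\partial_y+a(-x)\,\partial_x\wedge\partial_z .$$
It is Poisson for $x\ne0$, hence everywhere. The space $D_p$ is spanned by $\partial_x,\partial_y$ where $x>0$, and by $\partial_x,\partial_z$ where $x<0$. By continuity it is $\R\partial_x$ where $x=0$. An integral submanifold through the origin would be a curve tangent to $\partial_x$. But such a curve meets points where $\dim D_p=2$.
\end{proof}

So in this example $H(\cF)$ is a Poisson groupoid integrating $(\cF,\cD)$, while no groupoid has orbits whose tangent spaces are the $D_p$.

\subsection{The cobracket does not lift to \texorpdfstring{$\wedge^2\cF$}{the exterior square}}

In Definition \ref{def:biv} a bivector field is a pairing of $1$-forms, rather than an element of the exterior square of a module of vector fields. Accordingly, the cobracket $X\mapsto-\cL_X\pi$ takes values in the skew-symmetric pairings on $\cF^*$. The last example shows that it need not lift to the exterior power $\wedge^2\cF$, which may have torsion.

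\begin{proof}[Proof of Theorem \ref{thm:C} iii)]
On $\R^3$ take $\pi=(x\partial_x+y\partial_y)\wedge\partial_z$. The generators $\sharp dx=x\partial_z$, $\sharp dy=y\partial_z$ and $\sharp dz=-x\partial_x-y\partial_y$ are linearly independent linear vector fields. So they induce a basis of $A^{\cF}_0$. Applying $\delta$ to the relation $y\,\sharp dx=x\,\sharp dy$ would give
$$2\,\sharp dx\wedge\sharp dy=y\,\delta(\sharp dx)-x\,\delta(\sharp dy)\in I_0\cdot\wedge^2\cF .$$
This is impossible, because $\wedge^2\cF/(I_0\cdot\wedge^2\cF)=\wedge^2A_0^{\cF}$.
\end{proof}

\begin{remark}
This Poisson structure is not almost regular, and Theorem \ref{thm:A} describes it as follows. The saturation is $\cD=\langle x\partial_x+y\partial_y,\ \partial_z\rangle$, and the $z$-axis is one of its leaves $P$. The restriction $H(\cF)|_P$ is a $4$-dimensional Lie groupoid, on which $\Omega_P$ has rank $2$. The Poisson structure of $H(\cF)$ has rank $2$ over $P$ and rank $4$ elsewhere.
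\end{remark}

\end{document}
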